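\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cH}{{\cal H}}
\newcommand{\Cq}{C_1^{q}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}

\title{Burnashev's Reliability Function with Quantum Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The reliability function of variable-length codes over a discrete memoryless channel with feedback has been known since Burnashev's work of 1976. We consider the same problem for an arbitrary finite-dimensional quantum channel with noiseless quantum feedback. We show that the reliability function is again a straight line. It vanishes at the entanglement-assisted capacity, and its intercept is the best exponent with which one bit can be confirmed. The converse extracts a binary hypothesis test from the code, as Berlin, Nakibo\u{g}lu, Rimoldi and Telatar did in the classical case. We then find the intercept in single-letter form for every classical channel and every Pauli channel. It can exceed Burnashev's constant. Thus there are classical channels, the ternary symmetric channel among them, on which entanglement leaves the capacity unchanged and yet increases the reliability function at every rate below it.
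\end{abstract}

\section{Introduction}
The capacity $C$ of a discrete memoryless channel (DMC) $W$ is increased neither by feedback \cite{Sha56} nor by shared entanglement \cite{BSST99}. For a quantum channel entanglement does help, and raises the capacity to a value $C_E$ given by a single-letter formula \cite{BSST02}. A noiseless quantum link from the receiver to the sender can supply this entanglement, but brings no further increase \cite{Bow04}. To see what else such resources are good for, one has to look at the error probability.

Let $P_e(M,t)$ be the infimum of the error probability over codes that convey one of $M$ equiprobable messages in at most $t$ channel uses on average. The reliability function is
\begin{equation}\label{eq:def}
E(R)=\lim_{t\to\infty}-\frac1t\ln P_e(\lceil e^{Rt}\rceil,t).
\end{equation}
For a DMC with classical feedback, Burnashev \cite{Bur76} proved that
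\begin{equation}\label{eq:bur}
E(R)=C_1(1-R/C),\qquad C_1=\max_{x,x'}D\bigl(W(\cdot|x)\|W(\cdot|x')\bigr).
\end{equation}
Yamamoto and Itoh \cite{YI79} reached this exponent by following each transmission with a one-bit confirmation, ACK or NACK. Berlin, Nakibo\u{g}lu, Rimoldi and Telatar \cite{BNRT} showed that every code contains such a confirmation. They interrupt the code while the message is still uncertain, divide the messages into two sets, and view the remainder of the transmission as a test between the sets. The classical theory has since been carried to Markov channels \cite{CYT} and to second order \cite{Yav26}.

On the quantum side, the results we know of concern a fixed block length. Without feedback, the reliability function of classical-quantum channels is known above a critical rate \cite{Dal13,LY25,Ren25}. With quantum feedback, there are results on the strong converse and its exponent \cite{CMW16,LY22} and on zero-error and unambiguous communication \cite{DSW16}. The erasure channel with classical feedback is treated in \cite{Wil26}. A random decision time has been studied for the discrimination of quantum states \cite{LTT22}, but to our knowledge no counterpart of (\ref{eq:bur}) has been published for quantum feedback, even when the forward channel is classical.

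We prove that, for every finite-dimensional quantum channel with quantum feedback,
\begin{equation}\label{eq:main}
E(R)=\Cq\,(1-R/C_E),\qquad 0<R<C_E,
\end{equation}
where $\Cq$ is the largest relative entropy per channel use that the sender of one bit can create at the receiver. For a DMC with positive transition probabilities we prove that
\begin{equation}\label{eq:single}
\Cq=\max\left\{E\left[\ln\frac{W(Y|X)}{W(Y|X')}\right]-I(X';Y|X)\;:\;2I(X';Y|X)\le I(X;Y|X')\right\},
\end{equation}
the maximum being over joint distributions of two inputs $X,X'$ and an output $Y$ with $P_{Y|X}=W$. The same formula settles all Pauli channels, including the depolarizing channel. For a general quantum channel, $\Cq$ remains a supremum over block lengths.

Restricting (\ref{eq:single}) to $I(X';Y|X)=0$ gives back $C_1$, but the maximum can be larger. Entanglement was known to help a classical channel in zero-error and one-shot problems \cite{CLMW10,Pre11}. It does not help the fixed-length exponent above the critical rate in the absence of feedback, because the usual converse continues to apply \cite{Mat12}. In the present setting the gain persists up to capacity.

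The argument of \cite{BNRT} is driven by the \emph{a posteriori} distribution of the message. A receiver with a quantum memory has no such distribution to consult, and a measurement would disturb its state by far more than the error probability we are trying to bound. We therefore interrupt the code at a fixed time, just short of $(\ln M)/C_E$, and divide the messages at random. The two halves then look almost alike to the receiver. By Uhlmann's theorem, the situation at that time can be set up \emph{without using the channel}, exactly for one half and approximately for the other. This suffices, since only one of the two error probabilities of a confirmation has to be exponentially small.

Formula (\ref{eq:single}) can be read as follows. The input is $X$ under ACK and $X'$ under NACK. After seeing $Y$, the receiver uses interference to cancel those inputs $X'$ that would explain $Y$ too well. This makes $X'$ depend on $Y$, at a cost of $I(X';Y|X)$ in the exponent. The cancellation uses up a coherent superposition at rate $2I(X';Y|X)$, and the channel replenishes it at rate $I(X;Y|X')$.

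\section{Channel Model and Codes with Quantum Feedback}
The forward channel is a completely positive, trace-preserving map $\cN$ from a system $A$ to a system $B$, both of finite dimension. We take $B$ to be spanned by the supports of the possible outputs. The entanglement-assisted capacity $C_E$ is the largest mutual information between $B$ and a system that purifies the input, and we assume $C_E>0$. Logarithms are natural. For a state $\rho$ and any $\sigma\ge0$ we write $D(\rho\|\sigma)=\tr\rho(\ln\rho-\ln\sigma)$, which is infinite if the support of $\rho$ is not contained in that of $\sigma$.

The sender has a memory $S$, which initially holds the message, and the receiver has a memory $Z$. A code proceeds in rounds. In each round the receiver applies an instrument to $Z$ and, according to the outcome, either stops and announces a message or returns a quantum system to the sender. In the latter case the sender processes this system together with $S$ to produce a channel input, and the channel output is added to $Z$. All systems are finite dimensional, but we place no bound on their size. The decoding time $T$ is the number of channel uses made before the receiver stops.\footnote{The receiver can return half of an entangled state, so entanglement is free. By teleportation, the model is equivalent to shared entanglement together with classical feedback.} From now on $P_e(M,t)$ and $E(R)$ refer to these codes.

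Besides textbook properties of entropy and relative entropy \cite{Wat18}, we use four results.
\begin{itemize}
\item \emph{Coding theorem} \cite{BSST02}. For $C'<C_E$ there are entanglement-assisted codes of length $n$ with $\lceil e^{nC'}\rceil$ messages whose error probability tends to zero. A shared random shift of the message makes this probability the same for all messages.
\item \emph{Strong converse} \cite[Thm.~4]{CMW16}. For $C'>C_E$, the probability of correct decoding after $n$ channel uses with quantum feedback tends to zero, uniformly over codes with at least $e^{nC'}$ equiprobable messages.
\item \emph{Stein's lemma} \cite{HP91}. For $c<D(\rho\|\sigma)$ there are tests that accept $\rho^{\otimes n}$ with probability tending to one and, for large $n$, accept $\sigma^{\otimes n}$ with probability at most $e^{-nc}$.
\item \emph{Uhlmann's theorem}, with the Fuchs--van de Graaf inequalities \cite[Ch.~3]{Wat18}. Let $\xi_{SZ}$ be a state with $\|\xi_Z-\sigma_Z\|_1\le\delta^2$. From a purification of $\sigma_Z$, an operation on the purifying system alone produces a state $\xi'_{SZ}$ with $\frac12\|\xi'-\xi\|_1\le\delta$.
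\end{itemize}

\section{Confirming One Bit}\label{sec:binary}
A \emph{test} is a code with the two messages ACK and NACK. We write $\alpha$ for the probability of rejecting when ACK is sent and $\beta$ for the probability of accepting when NACK is sent. For a test that always makes $n$ channel uses, let $\rho$ and $\sigma$ be the states of the receiver under ACK and NACK just before its final measurement. Define
\begin{equation}\label{eq:Cq}
\Cq=\sup\frac1n D(\rho\|\sigma),
\end{equation}
where the supremum is over all $n$ and all such tests. If $\Lambda$ is the measurement operator for acceptance, data processing gives
\begin{equation}\label{eq:dp}
D(\rho\|\sigma)\ge(\tr\Lambda\rho)\ln\frac1{\tr\Lambda\sigma}-\ln2 .
\end{equation}
This inequality holds for every $\sigma\ge0$ with $\tr\sigma\le1$.

\begin{proposition}\label{prop:stein}
For every $c<\Cq$ there are tests of length $n$ with $\alpha\to0$ and, for large $n$, $\beta\le e^{-nc}$.
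\end{proposition}
\begin{proof}
Take a test of some length $k$ with $D(\rho\|\sigma)>kc$. Repeat it $\lfloor n/k\rfloor$ times without the final measurement, and apply Stein's lemma to the resulting copies.
\end{proof}

A random decision time does not allow a larger exponent.

\begin{lemma}\label{lem:binary}
Suppose $\Cq<\infty$. Every test with a bounded decision time and $\alpha<1$ satisfies
\[
\Cq\,E[T|\mathrm{ACK}]\ge(1-\alpha)\ln\frac1\beta-\ln2 .
\]
\end{lemma}
\begin{proof}
Let $\ell=E[T|\mathrm{ACK}]$ and $0<\eta<1-\alpha$. Form a test of fixed length $n=\lceil N(\ell+\eta)\rceil$ by running the given one $N$ times in succession, with fresh memories, and idling afterwards. Accept if all runs are completed within $n$ uses and at least $N(1-\alpha-\eta)$ of them accept. Under ACK, the law of large numbers shows that this happens with probability tending to one. Under NACK, it happens with probability at most $2^N\beta^{N(1-\alpha-\eta)}$. Insert these values in (\ref{eq:Cq}) and (\ref{eq:dp}), divide by $N$, and let $N\to\infty$ and then $\eta\to0$.
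\end{proof}

Whether $\Cq$ is finite can be read from the Choi matrix $J=\sum_{i,j}\ket i\bra j\otimes\cN(\ket i\bra j)$.

\begin{proposition}\label{prop:finite}
If the smallest eigenvalue $\lambda$ of $J$ is positive, then $\Cq\le\ln(\dim B/\lambda)$. If $J$ is singular, then $\Cq=\infty$ and there are tests with $\beta=0$ and $\alpha\to0$.
\end{proposition}
\begin{proof}
Let $\rho_{AZ}$ and $\sigma_{AZ}$ be the states just before a channel use. If $J\ge\lambda I$, then $\cN(\sigma_{AZ})\ge\lambda I_B\otimes\sigma_Z$. Since the logarithm is operator monotone,
\[
D\bigl(\cN(\rho_{AZ})\|\cN(\sigma_{AZ})\bigr)\le D(\rho_Z\|\sigma_Z)-H(B|Z)-\ln\lambda\le D(\rho_Z\|\sigma_Z)+\ln\frac{\dim B}\lambda .
\]
Between channel uses, the state of the receiver undergoes the same trace-preserving map under both hypotheses, and the relative entropy cannot grow. This proves the first claim.

By applying a unitary to half of a maximally entangled state, the sender can give the receiver the state $(U\otimes I)J(U\otimes I)^\dagger/\dim A$ for any unitary $U$. A subspace that is invariant under all $U\otimes I$ has the form $A\otimes B'$, and for the support of $J$ our convention would force $B'=B$. So if $J$ is singular, two of these states have different supports of equal dimension. Use them for ACK and NACK. The projection onto the kernel of the NACK state succeeds with positive probability under ACK and never under NACK. Repeat, and accept if it succeeds at least once.
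\end{proof}

\section{Dividing the Message Set}\label{sec:divide}
Fix a code with an even number $M$ of messages, and a time $n$. Let $\rho_m$ be the state of $Z$ after $n$ channel uses when the message is $m$. If the receiver has stopped earlier, $Z$ records this fact and the decision. For a set $\cG$ of messages, let $\rho_\cG$ be the average of $\rho_m$ over $\cG$. Let $\gamma$ be the largest probability with which a measurement of $Z$ identifies the message.

The next proposition is the one-bit case of privacy amplification \cite{Ren05}. We include the short proof.

\begin{proposition}\label{prop:hash}
There is a set $\cG$ of $M/2$ messages with $\|\rho_\cG-\rho_{\cG^c}\|_1\le2\sqrt\gamma$.
\end{proposition}
\begin{proof}
Let $\bar\rho$ be the average of all $\rho_m$, and put $\tilde\rho_m=\bar\rho^{-1/4}\rho_m\bar\rho^{-1/4}$ on its support. The measurement with operators $\bar\rho^{-1/2}\rho_m\bar\rho^{-1/2}/M$ succeeds with probability $M^{-2}\sum_m\|\tilde\rho_m\|_2^2$, which is therefore at most $\gamma$. Group the messages in pairs and let independent fair coins put one member of each pair in $\cG$. H\"older's inequality gives $\|X\|_1\le\|\bar\rho^{-1/4}X\bar\rho^{-1/4}\|_2$ for $X=\rho_\cG-\rho_{\cG^c}$. Averaging over the coins,
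\[
E\|X\|_1^2\le\frac4{M^2}\sum_{j=1}^{M/2}\|\tilde\rho_{2j-1}-\tilde\rho_{2j}\|_2^2\le\frac4{M^2}\sum_m\|\tilde\rho_m\|_2^2\le4\gamma ,
\]
where we used $\tr\tilde\rho_m\tilde\rho_{m'}\ge0$.
\end{proof}

We now turn the part of the code that follows time $n$ into a test.

\begin{lemma}\label{lem:split}
Suppose $\Cq<\infty$. Let the code have error probability $P_e\le\frac12$, and put $\ell=E[(T-n)^+]$ and $\delta=(4\gamma)^{1/4}$. Then
\begin{equation}\label{eq:first}
\ell\le E[T]-n(1-\gamma-P_e),
\end{equation}
and for every positive integer $L$ with $2P_e+\ell/L+\delta<1$,
\begin{equation}\label{eq:second}
\Cq(\ell+\delta L)\ge\Bigl(1-2P_e-\frac\ell L-\delta\Bigr)\ln\frac1{2P_e}-\ln2 .
\end{equation}
\end{lemma}
\begin{proof}
The code stops by time $n$ with the correct message with probability at most $\gamma$. Hence $\Pr\{T\le n\}\le\gamma+P_e$, and (\ref{eq:first}) follows from $E[T]\ge n\Pr\{T>n\}+\ell$.

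Take $\cG$ from Proposition~\ref{prop:hash}. Exchanging it with its complement if necessary, we may assume that the mean of $(T-n)^+$ given a message in $\cG$ is at most $\ell$. Let $\xi_\cG$ and $\xi_{\cG^c}$ be the joint states of $S$ and $Z$ at time $n$ for a message that is uniform on $\cG$ and on $\cG^c$, respectively.

The test begins with the receiver preparing a purification of $\rho_{\cG^c}$, keeping $Z$ and returning the purifying system. By Uhlmann's theorem, the sender can turn the joint state into exactly $\xi_{\cG^c}$, and it does so under NACK. Under ACK it produces a state within trace distance $\delta$ of $\xi_\cG$. No channel use has been made so far. Both parties now follow the code from time $n$ on, for at most $L$ channel uses. The receiver accepts if the code has stopped by then with a message in $\cG$.

Acceptance under NACK is a decoding error for a message that is uniform on $\cG^c$, so $\beta\le2P_e$. Started from $\xi_\cG$, the test would reject with probability at most $2P_e+\ell/L$, by Markov's inequality, and its mean length would be at most $\ell$. The actual initial state changes these numbers by at most $\delta$ and $\delta L$. Lemma~\ref{lem:binary} gives (\ref{eq:second}).
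\end{proof}

\section{The Reliability Function}\label{sec:rel}
Fix $0<R<C_E$. For the converse we may suppose that $\Cq<\infty$. Consider codes with $\lceil e^{Rt}\rceil$ messages and $E[T]\le t$, along a sequence of $t$ on which $P_e\to0$. If the number of messages is odd we discard one, which multiplies $P_e$ and $E[T]$ by at most $1+o(1)$.

Choose $C'>C_E$ and $K>1$, and apply Lemma~\ref{lem:split} with $n=\lfloor(\ln M)/C'\rfloor$ and $L=\lceil Kt\rceil$. By the strong converse, $\gamma$ and $\delta$ tend to zero. Then (\ref{eq:first}) gives $\ell\le t(1-R/C')+o(t)$, and (\ref{eq:second}) gives
\[
\Bigl(1-\frac1K\Bigr)\limsup\frac1t\ln\frac1{P_e}\le\Cq\Bigl(1-\frac R{C'}\Bigr).
\]
We let $K\to\infty$ and $C'\to C_E$.

In the other direction, the scheme of \cite{YI79} needs no change. Choose $R<C'<C_E$, $c<\Cq$ and $0<\eta<1-R/C'$. The message is sent with an entanglement-assisted code of length $n_1=\lceil Rt/C'\rceil$ and error probability $e_t\to0$. The receiver returns its estimate, and the sender confirms or denies it with the test of Proposition~\ref{prop:stein} of length $n_2=\lfloor(1-\eta)t\rfloor-n_1$. Upon rejection both steps are repeated. Each attempt is rejected with probability at most $e_t+\alpha$ and ends in an error with probability at most $\beta$. Thus, for large $t$,
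\[
E[T]\le\frac{(1-\eta)t}{1-e_t-\alpha}\le t,\qquad P_e\le\frac{\beta}{1-e_t-\alpha}\le2e^{-n_2c}.
\]
Letting $\eta\to0$, $C'\to C_E$ and $c\to\Cq$, and recalling Proposition~\ref{prop:finite}, we arrive at the following.

\begin{theorem}\label{thm:main}
For every finite-dimensional quantum channel with quantum feedback and every $0<R<C_E$, the limit (\ref{eq:def}) exists and equals $\Cq(1-R/C_E)$. It is finite if and only if the Choi matrix is nonsingular. When the Choi matrix is singular, every rate below $C_E$ can be reached with $P_e=0$.
\end{theorem}

The last case is closely related to the unambiguous communication studied in \cite{DSW16}.

\section{Classical Channels: An Upper Bound on $\Cq$}\label{sec:upper}
A DMC $W$ with alphabets $\cX$ and $\cY$ is the quantum channel that measures its input in a basis $\{\ket x\}$ and emits $\ket y$ with probability $W(y|x)$. Here $C_E=C$, and by Proposition~\ref{prop:finite} we need only consider the case where all $W(y|x)$ are positive.

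Let $\cP$ be the compact convex set of distributions $P_{XX'Y}$ on $\cX\times\cX\times\cY$ with $P_{XY}=P_XW$. For a matrix $U(y|x')$ with positive entries, not necessarily stochastic, put
\begin{align*}
f_U(P)&=E\left[\ln\frac{W(Y|X)}{U(Y|X')}\right]-I(X';Y|X)\\
&=H(Y|X,X')-2H(Y|X)-E[\ln U(Y|X')].
\end{align*}
The infimum over positive stochastic matrices $V$ is
\begin{equation}\label{eq:g}
g(P)=\inf_Vf_V(P)=H(Y|X,X')-2H(Y|X)+H(Y|X')=I(X;Y|X')-2I(X';Y|X).
\end{equation}
Since $H(Y|X)$ is linear on $\cP$, the functions $f_U$ and $g$ are concave and continuous. In this notation the right side of (\ref{eq:single}) is $\max\{f_W(P):g(P)\ge0\}$.

We first bound the growth of the relative entropy in one channel use, in the manner of the amortized divergences of \cite{WBHK20}. Define
\begin{equation}\label{eq:Gamma}
\Gamma(U)=\max_{x}\max_Q\sum_yW(y|x)\ln\left[W(y|x)\sum_{x'}\frac{Q(x')}{U(y|x')}\right],
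\end{equation}
where $Q$ ranges over distributions on $\cX$.

\begin{proposition}\label{prop:step}
Let $\rho_x$ and $\sigma_x$, $x\in\cX$, be positive semidefinite operators on $Z$ with sums $\rho$ and $\sigma$, where $\tr\rho=1$. Put $\rho(y)=\sum_xW(y|x)\rho_x$ and $\sigma(y)=\sum_{x'}U(y|x')\sigma_{x'}$. Then
\[
\sum_y\tr\rho(y)\bigl(\ln\rho(y)-\ln\sigma(y)\bigr)\le D(\rho\|\sigma)+\Gamma(U).
\]
Moreover, $\Gamma(U)\le\max_{P\in\cP}f_U(P)$.
\end{proposition}
\begin{proof}
We may assume that $D(\rho\|\sigma)$ is finite and work on the support of $\sigma$, where every $\sigma(y)$ is invertible. For each $x$, let $Q_x$ attain the inner maximum in (\ref{eq:Gamma}), and let $1/h_x(y)=\sum_{x'}Q_x(x')/U(y|x')$. The optimality conditions for $Q_x$ are
\begin{equation}\label{eq:kkt}
\sum_y\frac{W(y|x)h_x(y)}{U(y|x')}\le1\qquad\text{for all }x'.
\end{equation}
The block matrix
\[
\sum_{x'}\begin{pmatrix}U(y|x')\sigma_{x'}&\sigma_{x'}\\ \sigma_{x'}&\sigma_{x'}/U(y|x')\end{pmatrix}
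\]
is positive semidefinite, so its Schur complement is too. That is, $\sigma\,\sigma(y)^{-1}\sigma\le\sum_{x'}\sigma_{x'}/U(y|x')$. With (\ref{eq:kkt}) this yields $\sum_yW(y|x)h_x(y)\sigma(y)^{-1}\le\sigma^{-1}$. The logarithm is operator concave and operator monotone, and therefore
\begin{equation}\label{eq:op}
\sum_yW(y|x)\bigl(\ln\sigma-\ln\sigma(y)\bigr)\le-\sum_yW(y|x)\ln h_x(y)\,I .
\end{equation}
The difference between the left side of the claim and $D(\rho\|\sigma)$ is
\[
-H(Y|Z)+\sum_x\tr\Bigl[\rho_x\sum_yW(y|x)\bigl(\ln\sigma-\ln\sigma(y)\bigr)\Bigr],
\]
where the entropy refers to the state $\sum_{x,y}W(y|x)\ket{x,y}\bra{x,y}\otimes\rho_x$. Strong subadditivity gives $H(Y|Z)\ge H(Y|X,Z)=H(Y|X)$. By (\ref{eq:op}), the difference is then at most
\[
\sum_x(\tr\rho_x)\sum_yW(y|x)\ln\frac{W(y|x)}{h_x(y)}\le\Gamma(U).
\]

For the last claim, let $X$ be a constant $x$ that attains (\ref{eq:Gamma}), and let $P(x'|y)=Q_x(x')h_x(y)/U(y|x')$. Then $I(X';Y)\le E[\ln(P(X'|Y)/Q_x(X'))]=E[\ln(h_x(Y)/U(Y|X'))]$, which gives $f_U(P)\ge\Gamma(U)$.
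\end{proof}

Taking $U=W$ shows that $\Cq\le\Gamma(W)$. To obtain the constraint in (\ref{eq:single}), we use the fact that the probability of acceptance would be at most one whatever channel the NACK sender were connected to.

\begin{lemma}\label{lem:upper}
$\Cq\le\max\{f_W(P):P\in\cP,\ g(P)\ge0\}$.
\end{lemma}
\begin{proof}
Take $c<\Cq$ and a test of length $n$ from Proposition~\ref{prop:stein}, with acceptance operator $\Lambda$. Let $\sigma^U$ be the final operator of the receiver under NACK when $W$ is replaced by $U$ in every channel use. Proposition~\ref{prop:step} applies to each use, and data processing applies between uses, so $D(\rho\|\sigma^U)\le n\Gamma(U)$.

Expanding each channel use over its input and output letters gives
\[
\tr\Lambda\sigma^U=\sum_{x'_1,\dots,x'_n}\ \sum_{y_1,\dots,y_n}\omega(x'_1,y_1,\dots,x'_n,y_n)\prod_{i=1}^nU(y_i|x'_i),
\]
with coefficients $\omega\ge0$ that do not depend on $U$. Let $V$ be a positive stochastic matrix, let $0\le s<1$, and choose $U=W^{1-s}V^s$ entrywise. H\"older's inequality yields
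\[
\tr\Lambda\sigma^U\le(\tr\Lambda\sigma^W)^{1-s}(\tr\Lambda\sigma^V)^s\le\beta^{1-s}.
\]
The same argument with $\Lambda=I$ shows that $\tr\sigma^U\le1$. Hence (\ref{eq:dp}) gives $n\Gamma(U)\ge(1-\alpha)(1-s)nc-\ln2$. In the limit,
\[
(1-s)\Cq\le\Gamma(U)\le\max_P\bigl[(1-s)f_W(P)+sf_V(P)\bigr].
\]
Put $\kappa=s/(1-s)$. Since $f_V(P)$ is concave in $P$ and convex in $V$, two applications of the minimax theorem \cite{Sion} give
\[
\Cq\le\inf_{\kappa\ge0}\inf_V\max_P\,[f_W+\kappa f_V]=\inf_{\kappa\ge0}\max_P\,[f_W+\kappa g]=\max\{f_W:g\ge0\}.
\]
\end{proof}

\section{Classical Channels: Confirmation by Interference}\label{sec:lower}
We now construct tests that meet the bound. Fix $P\in\cP$ with $f=f_W(P)>0$ and $g=g(P)>0$, and fix $0<\eta<\min\{f,g\}$. The test works in blocks of $k$ channel uses. In this section $x$, $x'$ and $y$ denote sequences, and $P$ and $W$ denote the corresponding product distributions.

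Let $\cT$ be the set of triples $(x,x',y)$ of positive probability for which
\begin{equation}\label{eq:typ}
\frac{P(x'|x,y)}{P(x'|x)}\le W(y|x)\min\left\{\frac{e^{-k(f-\eta)}}{W(y|x')},\ \frac{e^{-k(g-\eta)}}{P(y|x')}\right\}.
\end{equation}
By the definitions of $f$ and $g$ and the law of large numbers, $P(\cT)\to1$. Let $\pi(x,y)$ be the conditional probability of $\cT$ given $(x,y)$, and call $(x,y)$ \emph{good} if $\pi(x,y)\ge\frac12$. The probability of a good pair also tends to one. For $P(x)>0$ and for good $(x,y)$, define the real vectors
\[
u_x=\sum_{x'}\sqrt{P(x'|x)}\,\ket{x'},\qquad
v_{x,y}=\sum_{x':(x,x',y)\in\cT}\frac{P(x'|x,y)}{\pi(x,y)\sqrt{P(x'|x)}}\,\ket{x'} .
\]
Then $\|u_x\|=1$, $\langle u_x|v_{x,y}\rangle=1$ and $\|v_{x,y}\|^2\le4p_0^{-k}$, where $p_0$ is the smallest positive single-letter value of $P_{X'|X}$. Put
\[
w(x',y)=\sum_{x:(x,y)\text{ good}}P(x)\,\langle x'|v_{x,y}\rangle^2 .
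\]

\begin{proposition}\label{prop:w}
For large $k$,
\[
\sum_{x',y}W(y|x')w(x',y)\le4e^{-k(f-\eta)}\qquad\text{and}\qquad w(x',y)\le\tfrac12P(x').
\]
\end{proposition}
\begin{proof}
The term of index $x$ in $w(x',y)$ vanishes outside $\cT$. Inside $\cT$ it is at most $4P(x)P(x'|x,y)$ times the left side of (\ref{eq:typ}). Summing over $x$, we find that $w(x',y)$ is at most $4P(x',y)$ times the minimum in (\ref{eq:typ}). The first entry of the minimum gives the first claim. The second gives $w(x',y)\le4e^{-k(g-\eta)}P(x')$.
\end{proof}

Between blocks the receiver keeps a single qubit, the \emph{flag}. Let
\[
\epsilon^2=\frac{p_0^k}{8k|\cX|^{2k}},\qquad \chi=\ket{00}+\epsilon^{-1}\ket{11}.
\]
The receiver may reject early, after which it idles. We describe the event that it has not yet rejected by subnormalized states, and say that the test is in \emph{position} $(a,b)$ if the following two statements hold. Under ACK, the state of the flag is at least $a\ket0\bra0$. Under NACK, the joint state of the flag and a qubit of the sender is $b\ket\chi\bra\chi$. If the receiver now measures the flag and accepts on $0$, then $\alpha\le1-a$ and $\beta=b$.

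When we say that the receiver \emph{applies} a contraction $K$, we mean that it uses the instrument with operators $K$ and $(I-K^\dagger K)^{1/2}$ and rejects on the second outcome. We will also use the following step twice. Suppose that under NACK, for given values of the classical variables known to the sender, the state is $\ket0\psi_0+\ket1\psi_1$. Suppose also that the sender holds everything but the flag, that $\psi_0\perp\psi_1$, and that $\|\psi_0\|=\epsilon\|\psi_1\|$. Then the sender can rotate the state into $\|\psi_0\|\chi$ and forget the classical variables. We call this \emph{resetting}.

\begin{proposition}\label{prop:start}
With $O(k)$ channel uses the test can reach a position $(a,b)$ with $a=1-o(1)$ and $b\le1$.
\end{proposition}
\begin{proof}
Let $P^*$ be the product of $k_0=\lceil(2/C)\ln(2/\epsilon^2)\rceil=O(k)$ copies of a capacity-achieving input distribution. The receiver prepares $\sum_x\sqrt{P^*(x)}\ket x\ket x$ and returns the second register. Under ACK the sender measures this register and transmits the result. Under NACK it leaves the register alone and transmits a fixed sequence.

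For the output $y$, let ${\cal D}_y=\{x:W(y|x)\ge2\epsilon^{-2}(P^*W)(y)\}$. By Markov's inequality, $d_y=P^*({\cal D}_y)\le\epsilon^2/2$. The receiver applies the contraction that maps $\ket x$ to $\ket0\ket x$ for $x\in{\cal D}_y$ and to $\theta_y\ket1\ket x$ otherwise, where $\theta_y^2=d_y/(\epsilon^2(1-d_y))\le1$. It keeps the first qubit as the flag and returns the other register along with $y$.

Under NACK, given $y$, the two components are orthogonal and have squared norms $d_y$ and $d_y/\epsilon^2$. The sender resets, and $b\le1$. Under ACK, $x\in{\cal D}_y$ with probability tending to one, by the law of large numbers and the choice of $k_0$.
\end{proof}

\begin{lemma}\label{lem:block}
With $k$ channel uses the test can move from position $(a,b)$ to a position $(a',b')$ with $a'\ge(1-o(1))a$ and $b'\le4e^{-k(f-\eta)}b$.
\end{lemma}
\begin{proof}
Consider the space with orthonormal basis $\ket{x,x'}$, where $P(x)>0$ and $x'\in\cX^k$. Let $\cH_0$ be the span of the vectors $\ket x u_x$ and let $\cH_1$ be its orthogonal complement. Let $\cH_2$ be a further space with orthonormal basis $\ket{x'}_2$, where $P(x')>0$. Put $\cH=\cH_0\oplus\cH_1\oplus\cH_2$ and $\mu^2=1/(2\dim\cH_1)$. With $e$ running over a real orthonormal basis of $\cH_1$, the vectors
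\begin{align*}
\varphi_0&=\sum_x\sqrt{P(x)}\,(\ket x u_x)\otimes(\ket x u_x),\\
\varphi_1&=\mu\sum_e e\otimes e+\sum_{x'}\sqrt{P(x')/2}\,\ket{x'}_2\otimes\ket{x'}_2
\end{align*}
are orthonormal in $\cH\otimes\cH$. The receiver maps the flag states $\ket0$ and $\ket1$ isometrically to $\varphi_0$ and $\varphi_1$, and returns the second copy of $\cH$.

Under ACK the sender measures the label $x$ and transmits it. Under NACK it first erases its own qubit, by flipping it on the subspace $\cH_1\oplus\cH_2$. This turns $\chi$ into $\varphi_0+\epsilon^{-1}\varphi_1$. It then measures the label $x'$, with the projections $\sum_x\ket{x,x'}\bra{x,x'}+\ket{x'}_2\bra{x'}_2$, and transmits the result.

For good $(x,y)$ define
\[
r_{x,y}=\ket x u_x+\frac{\epsilon\sqrt{P(x)}}{\mu}\,\ket x(v_{x,y}-u_x).
\]
The second term lies in $\cH_1$. By the choice of $\epsilon$, $\|r_{x,y}\|^2\le1+2|\cX|^{2k}\epsilon^2\cdot4p_0^{-k}=1+1/k$. For fixed $y$ these vectors are mutually orthogonal. Together with Proposition~\ref{prop:w}, this shows that
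\[
K_y=\nu\sum_{x:(x,y)\text{ good}}\ket0\ket x\bra{r_{x,y}}+\nu\sum_{x'}\sqrt{\frac{2w(x',y)}{P(x')}}\,\ket1\ket{x'}\bra{x'}_2,\qquad \nu^2=\frac k{k+1},
\]
is a contraction. On receiving $y$, the receiver applies $K_y$, keeps the first qubit as the new flag, and returns the other register along with $y$.

Under ACK, with the old flag in state $\ket0$, the pair $(x,y)$ has distribution $P$ and the receiver holds $\ket x u_x$. For a good pair, $K_y$ maps this vector to $\nu\ket0\ket x$. Hence we may take $a'=a\nu^2P\{(x,y)\text{ good}\}$.

Under NACK, the small second term of $r_{x,y}$ meets the large component of the state:
\begin{equation}\label{eq:steer}
(\bra{r_{x,y}}\otimes I)(\varphi_0+\epsilon^{-1}\varphi_1)=\sqrt{P(x)}\,\ket x u_x+\sqrt{P(x)}\,\ket x(v_{x,y}-u_x)=\sqrt{P(x)}\,\ket x v_{x,y}.
\end{equation}
The measurement of the sender and the operator $K_y$ act on different systems. So the unnormalized state for the outcome $(x',y)$ is $\sqrt{bW(y|x')}\,(\ket0\psi_0+\ket1\psi_1)$, where
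\[
\psi_0=\nu\sum_{x:(x,y)\text{ good}}\sqrt{P(x)}\,\langle x'|v_{x,y}\rangle\,\ket x\otimes\ket{x,x'},\qquad
\psi_1=\frac{\nu\sqrt{w(x',y)}}{\epsilon}\,\ket{x'}\otimes\ket{x'}_2 .
\]
These vectors are orthogonal, and $\|\psi_0\|^2=\nu^2w(x',y)=\epsilon^2\|\psi_1\|^2$. The sender knows $x'$ and $y$, and resets. Thus $b'=b\nu^2\sum_{x',y}W(y|x')w(x',y)$, and Proposition~\ref{prop:w} completes the proof.
\end{proof}

Use Proposition~\ref{prop:start} once and Lemma~\ref{lem:block} a fixed number $j$ of times. The resulting test has length at most $(j+c_0)k$, where $c_0$ depends on neither $j$ nor $k$. It has $\alpha\to0$ as $k\to\infty$, and $\beta\le4^je^{-jk(f-\eta)}$. By (\ref{eq:Cq}) and (\ref{eq:dp}), $\Cq\ge j(f-\eta)/(j+c_0)$. Letting $j\to\infty$ and $\eta\to0$, we get $\Cq\ge f_W(P)$ whenever $g(P)>0$; for $f_W(P)\le0$ there is nothing to prove.

It remains to allow $g(P)=0$. A distribution with $X'$ constant and $X$ capacity achieving has $g=C>0$. Mixing a small amount of it into $P$ makes $g$ positive, by concavity, and changes $f_W$ arbitrarily little. Together with Lemma~\ref{lem:upper} and Theorem~\ref{thm:main}, this proves:

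\begin{theorem}\label{thm:dmc}
For a DMC with positive transition probabilities and capacity $C>0$, the constant $\Cq$ is given by (\ref{eq:single}). The reliability function with shared entanglement and feedback is $\Cq(1-R/C)$ for $0<R<C$.
\end{theorem}

\section{Examples}
\emph{Binary inputs.} For a given $x$, the point mass on the other input satisfies (\ref{eq:kkt}) with $U=W$, and is therefore optimal in (\ref{eq:Gamma}). Thus $\Gamma(W)=C_1$, and entanglement gives no improvement.

\emph{Symmetric channels.} Let $\cX=\cY$ have $q\ge3$ letters, with $W(x|x)=a$ and $W(y|x)=b$ for $y\ne x$, where $a>b>0$. Here $C_1=(a-b)\ln(a/b)$. The uniform distribution $Q_x$ on the letters other than $x$ satisfies (\ref{eq:kkt}). For $x'\ne x$ this holds with equality by symmetry, and for $x'=x$ it holds because a harmonic mean is at most the arithmetic mean. Hence
\begin{equation}\label{eq:sym}
\Gamma(W)=a\ln\frac ab+(1-a)\ln\left(1-\frac{1-b/a}{q-1}\right),
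\end{equation}
which exceeds $C_1$ by Bernoulli's inequality.

Let $P_1$ have $X$ uniform and $P_1(x'|x,y)=Q_x(x')h_x(y)/W(y|x')$. Then $f_W(P_1)=\Gamma(W)$. Under $P_1$, the event $Y=X'$ has probability $z=(1-a)b/((q-2)a+b)$, and (\ref{eq:g}) gives
\[
g(P_1)=\Gamma(W)-z\ln\frac za-(1-z)\ln\frac{1-z}{1-a}.
\]
Whenever this is nonnegative, $\Cq$ equals (\ref{eq:sym}).

To treat all values of $a$, let $P_0$ have $X$ uniform and $X'$ drawn from $Q_X$ independently of $Y$. Then $f_W(P_0)=C_1$ and $g(P_0)=I(X;Y|X')>0$. By concavity, mixing a small amount of $P_1$ into $P_0$ keeps $g$ positive and raises $f_W$. So $\Cq>C_1$ for every channel in this family, and the reliability function is strictly above Burnashev's at all rates $0<R<C$.

\emph{Pauli channels.} Suppose $\cN$ applies to a $d$-level system a generalized Pauli operator with random label $\zeta\in\mathbb Z_d^2$. Superdense coding turns one use of $\cN$ into one use of the DMC $Y=X+\zeta$ on $\mathbb Z_d^2$. Teleportation over this DMC turns it back into $\cN$. Both conversions need only entanglement, so the two channels have the same reliability function, and Theorem~\ref{thm:dmc} applies. If some label has probability zero, the exponent is infinite.

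For instance, the qubit depolarizing channel $\rho\mapsto0.6\rho+0.4\,I/2$ corresponds to $q=4$, $a=0.7$ and $b=0.1$. Here $z=0.02$ and $g(P_1)\approx0.17>0$, so
\[
\Cq=0.7\ln7+0.3\ln\tfrac57\approx1.261 .
\]
Superdense coding followed by the best classical feedback code gives only $0.6\ln7\approx1.168$.

\section{Summary}
With quantum feedback, the time needed to send one of $M$ messages with error probability $P_e$ is, to first order, $(\ln M)/C_E+(-\ln P_e)/\Cq$. During the first of these two periods the receiver learns so little about a random half of the messages that its state could have been prepared without the channel. All of the reliability must therefore be earned in the second period, by a binary test. The two-phase structure found in \cite{YI79} and \cite{BNRT} thus holds for every finite-dimensional quantum channel.

What changes is the test itself. A classical receiver must accept whichever input the NACK sender happened to use. A quantum receiver can suppress some of these inputs after the fact, as in (\ref{eq:steer}), provided that the channel replaces the coherence spent in doing so. For classical and Pauli channels this balance is expressed exactly by (\ref{eq:single}). We do not know a single-letter expression for $\Cq$, or an algorithm to compute it, for a general quantum channel.

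\end{document}
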